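\documentclass[conference]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newcommand{\E}{\mathbb{E}}
\newcommand{\V}{\mathcal{V}}

\begin{document}

\title{Quantum-Limited Phase Correction using Intensity Measurements for Satellite-to-Ground CV-QKD}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In continuous-variable quantum key distribution (CV-QKD) from a satellite, a real local oscillator (RLO) on the ground must be matched to a wavefront distorted by turbulence. Long, Malaney and Grant found that a neural network can partly achieve this from intensity images of reference pulses (RPs). They reached a coherent efficiency of 0.53, which gives a key only if the detector is trusted. Here we put a few static random phase plates in front of the camera and replace the network by an explicit estimator. We prove a finite-photon bound on the coherent efficiency that holds for arbitrarily large phase distortions. We also prove that, for $d$ spatial modes and $n$ photons, the worst-case mean mismatch can be reduced to $(1+o(1))(d-1)/(n+d)$ when $d$ is large and $n\gg d\ln d$. No measurement allowed by quantum mechanics does better. Under a standard downlink model, our finite-photon bound guarantees a mean coherent efficiency of 0.94 from one RP, and 0.985 from 1000 RPs, on the main channel of the earlier study. The resulting key rates are at least 0.20 and 0.39 bits/pulse with an untrusted detector, against 0.112 bits/pulse previously with a trusted one. A positive key rate also follows for a ground station at sea level.
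\end{abstract}

\section{Introduction}

Satellites could extend continuous-variable quantum key distribution (CV-QKD) to global distances~\cite{Dequal}. The receiver in such a link measures the quantum signal by interfering it with a local oscillator. Generating this oscillator on the ground, as a real local oscillator (RLO), keeps it away from an eavesdropper (Eve)~\cite{Marie}. However, the RLO then lacks the distortion that turbulence has imposed on the signal. This distortion must be learned from reference pulses (RPs) sent with the signal. The quality of the resulting match is the coherent efficiency, $0\le\gamma\le1$.

Most studies of this problem measure the phase of the RPs. They include simulations of Zernike-based adaptive optics~\cite{Villasenor,Kish}, with $\gamma=0.843$ reported at zenith in~\cite{Kish}, experiments with adaptive optics~\cite{Sayat}, and mode sorting followed by coherent detection and machine learning~\cite{Long2025}. Wavefront sensors that approach or attain the quantum limit have also been designed, for wavefronts that are already almost flat~\cite{Haffert,Trzaska}.

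Long, Malaney and Grant~\cite{Long} proposed using only the RP intensity. Their convolutional network achieved $\gamma\approx0.53$, $0.42$ and $0.31$ on three simulated channels, and up to 0.112 bits/pulse with trusted detector noise. An untrusted detector needed $\gamma\approx0.9$, which was out of reach, and a sea-level station gave no key.

This leaves the following question: \emph{can intensity measurements, with no reference beam and no feedback, match the RLO as well as the best phase-measuring equipment?} We prove that, to leading order, they can. A static optical system and an explicit estimator attain the quantum limit, including its constant, uniformly over all wavefronts (Theorem~\ref{th:limit}). A simpler version has a fully explicit finite-photon guarantee (Theorem~\ref{th:finite}). That guarantee is strong enough to remove the need for detector trust on all three channels of~\cite{Long}, and at sea level.

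Section~\ref{sec:channel} describes the channel and bounds the number of modes it excites. Section~\ref{sec:model} introduces the receiver and the estimator. Section~\ref{sec:qkd} derives the coherent efficiencies and key rates, and Section~\ref{sec:conc} concludes.

\section{The Satellite-to-ground Channel}\label{sec:channel}

We use the links of~\cite{Long}: a 1550\,nm beam of waist 0.15\,m is sent from a satellite at zenith and altitude $H$ to a circular aperture of radius $R_r$ at altitude $h_0$. The turbulence profile, with $h$ in metres, is
\begin{align}
C_n^2(h)={}&0.00594\,(21/27)^2(10^{-5}h)^{10}e^{-h/1000}\notag\\
&+2.7\times10^{-16}e^{-h/1500}+C_n^2(0)e^{-h/100}.
\end{align}
The Fried parameter $r_0$ is given by
\[
r_0^{-5/3}=0.423\,(2\pi/1550\,\mathrm{nm})^2\int_{h_0}^{H}C_n^2(h)\,dh .
\]
For $C_n^2(0)\le1.7\times10^{-14}\,\mathrm{m}^{-2/3}$, the integral is at most $2.372\times10^{-13}\,\mathrm{m}^{1/3}$ when $h_0=2$\,km, and at most $2.2355\times10^{-12}\,\mathrm{m}^{1/3}$ when $h_0=0$.

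Table~\ref{tab:channels} lists the channels. Channels one and two of~\cite{Long} differ only in $C_n^2(0)$, so one bound covers both. The transmissivities $T$ include detector efficiency and are those of~\cite{Long}. For the sea-level channel we keep the value of channel one.

\begin{table}[htbp]
\centering
\caption{Channel parameters.}\label{tab:channels}
\begin{tabular}{|l|c|c|c|}\hline
\textbf{Parameter}&\textbf{One, Two}&\textbf{Three}&\textbf{Sea level}\\\hline
$H$ [km]&300&500&300\\\hline
$h_0$ [km]&2&2&0\\\hline
$R_r$ [m]&0.75&1.50&0.75\\\hline
$T$&0.71&0.83&0.71\\\hline
$r_0^{-5/3}$ [m$^{-5/3}$], at most&1.65&1.65&15.54\\\hline
\end{tabular}
\end{table}

We sample the square enclosing the aperture on a grid of $m$ points. During one camera frame, the normalized RP field is a unit vector $x\in\mathbb{C}^m$, which the quantum signal shares. Two numbers describe how its power is spread:
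\begin{equation}
f=\sum_j|x_j|^4,\qquad \kappa=\max_j|x_j|^2 .
\end{equation}
They satisfy $\kappa^2\le f\le\kappa$, and neither depends on the phase of $x$.

Our two theorems need no turbulence model. To apply them to Table~\ref{tab:channels} we make two assumptions, with $\langle\cdot\rangle$ denoting an ensemble average.

\emph{(A1) Downlink statistics.} On the aperture the field is $E_0(r)\psi(r)$, where $E_0$ is the vacuum-propagated beam and
\begin{equation}\label{eq:mcf}
\langle\psi(r+\rho)\psi^*(r)\rangle=\exp\Big[-\!\int(1-\cos q\cdot\rho)\,\Phi(q)\,d^2q\Big].
\end{equation}
The spectrum $\Phi$ is even, with $0\le\Phi(q)\le0.49\,r_0^{-5/3}|q|^{-11/3}$. This is the usual plane-wave coherence function for a downlink~\cite{Andrews}. It includes scintillation and allows any inner and outer scale.

\emph{(A2) Aperture averaging.} The collected power is the same in every frame, as also assumed in~\cite{Kish}, and $f\le2/m$. For comparison, the undisturbed beams have $mf\le1.56$. Scintillation raises the mean of $f$ by the factor $1+\sigma_I^2$, and the scintillation index $\sigma_I^2$ is below $0.1$ on these links.

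We first show that the field lies close to a known subspace of modest dimension.

\begin{lemma}\label{lem:fit}
Assume (A1) and (A2). For each length $\ell>0$ there is a fixed subspace $\V$, with projector $\Pi$ and dimension
\[
d\le\pi(R_r/\ell)^2+12R_r/\ell+9,
\]
such that
\begin{equation}\label{eq:fit}
\langle1-\|\Pi x\|^2\rangle\le\Delta:=0.323\Big(\frac{\ell}{r_0}\Big)^{5/3}+1.8\Big(\frac{\ell}{r_0}\Big)^{10/3}.
\end{equation}
\end{lemma}

\begin{IEEEproof}
Take a square lattice of spacing $\ell$ with a uniformly random offset. Let $\V$ be spanned by $E_0$ times the bilinear hat functions of the lattice, restricted to the aperture. If a hat function meets the aperture, then the $\ell\times\ell$ square centred on its node lies in the Minkowski sum of the aperture and a square of side $3\ell$. Comparing areas gives the bound on $d$.

Eq.~(\ref{eq:mcf}) is the characteristic function of a symmetric, infinitely divisible vector $s=(s_1,s_2)$ with L\'evy measure $\Phi(q)d^2q$. The mean squared distance from a field to $\V$ depends only on the second moments of the field. We may therefore replace $\psi(r)$ by $e^{is\cdot r}$.

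Consider one dimension and unit spacing, following the Fourier error analysis of~\cite{Blu}. By Poisson summation, the piecewise-linear interpolant of $e^{i\omega t}$ contains the frequencies $\omega+2\pi k$, with amplitudes proportional to $(\omega+2\pi k)^{-2}$. Its best multiple therefore has mean squared error
\[
\varepsilon(\omega)=\frac{\omega^4}{\omega^4+1/S},\qquad S=\sum_{k\ne0}(\omega+2\pi k)^{-4}.
\]

We claim that $\varepsilon(\omega)\le\omega^4/180$. Only $0<\omega<2\pi$ needs checking. Put $y=(2\pi-\omega)^4$. The function $S-1/y$ is convex in $\omega$, and equals $(\pi^4/45-1)/(2\pi)^4<0.00075$ at both endpoints. Hence $1/S\ge y/(1+0.00075y)$. This exceeds 180 if $y\ge210$. Otherwise, H\"older's inequality gives
\[
\omega^4+1/S\ge\omega^4+y/1.05^3\ge(2\pi)^4/2.05^3>180 .
\]

In two dimensions, the product of the two approximants has error $1-(1-\varepsilon(\ell s_1))(1-\varepsilon(\ell s_2))$. After averaging over the offset, this is the error at every point of the aperture. The left side of Eq.~(\ref{eq:fit}) is thus at most
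\[
\big\langle\min\{1,\ \ell^4(s_1^4+s_2^4)/180\}\big\rangle .
\]

Let $q_1=4/\ell$. The probability that $s$ contains a jump larger than $q_1$ is at most
\[
\Omega=2\pi(0.49)\tfrac35(q_1r_0)^{-5/3}\le0.1833\,(\ell/r_0)^{5/3}.
\]
Along either axis, the sum of the smaller jumps has second cumulant at most $\frac52\Omega q_1^2$ and fourth cumulant at most $\frac{15}{56}\Omega q_1^4$. Its fourth moment is then at most $(\frac{15}{56}\Omega+\frac{75}{4}\Omega^2)q_1^4$. The total error is at most
\[
\Omega+\tfrac{256}{180}\big(\tfrac{15}{28}\Omega+\tfrac{75}{2}\Omega^2\big)\le\Delta .
\]
Some fixed offset does at least as well as the average.
\end{IEEEproof}

\section{Phase Correction Coded-Intensity Model}\label{sec:model}

An image of the aperture alone cannot work for all wavefronts. If $d$ equally bright patches carry independent uniform phases, the image does not depend on those phases, and every estimator has mean $\gamma\le1/d$. Light from different patches must interfere before it is detected.

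We therefore split the RP into $K$ arms. Arm $t$ receives $n_t$ detected photons on average, and $n=\sum_tn_t$. Each arm holds a phase plate, a lens, and $m$ camera pixels in the focal plane. The plate multiplies $x_j$ by $\zeta_j=e^{i\phi_j}$. The $\phi_j$ are uniform and independent across points and arms. They are drawn once and are known to the receiver.

Suppressing the arm index, define vectors $a_k$ by
\begin{equation}
a_k^\dagger v=\sum_j\zeta_jv_j\,e^{-2\pi i\,k\cdot j/\sqrt m},\qquad j,k\in\mathbb{Z}_{\sqrt m}^2 .
\end{equation}
They satisfy $\sum_ka_ka_k^\dagger=mI$. The RP is a coherent state, so the pixels record independent Poisson counts with means $n_t|a_k^\dagger x|^2/m$. The reading $y_k$ is this count plus camera noise. The noise is independent and identically distributed across pixels, with total variance $\sigma_t^2$ over the arm.

Fix any subspace $\V$ of dimension $d$, with projector $\Pi$ and orthonormal basis $v_1,\dots,v_d$. This choice is made in software, and light outside $\V$ is not filtered out. The \emph{basic estimator} has three steps.
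\begin{enumerate}
\item From the image in arm $t$, form
\begin{equation}\label{eq:B}
B_t=\frac1{n_t}\sum_ky_k(a_ka_k^\dagger-I),\qquad A_t=\Pi B_t\Pi .
\end{equation}
\item Compute $z_i=A_K\cdots A_1v_i$ for $i=1,\dots,d$.
\item Choose $i$ with probability proportional to $\|z_i\|^2$, and shape the RLO as $\hat x=z_i/\|z_i\|$. If all $z_i$ vanish, use $v_1$.
\end{enumerate}
The estimate has both an amplitude and a phase profile. A phase-only modulator and an iris can imprint both~\cite{Arrizon}. The associated loss is harmless, because it affects only the RLO.

The \emph{refined estimator} uses the same optics. It replaces the last multiplication, by $A_K$, with a nonlinear map. For a unit vector $z\in\V$, put
\begin{equation}\label{eq:N}
\mathcal N(z)=z\,(z^\dagger B_Kz)+\frac{\Pi-zz^\dagger}{\mu n_K}\sum_ky_k\,a_k\,\varrho(a_k^\dagger z),
\end{equation}
and set $\mathcal N(cz)=c\,\mathcal N(z)$ for $c\ge0$. Here $\tau>0$ is a parameter and
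\[
\varrho(Z)=\frac{Z}{|Z|^2+\tau},\qquad \mu=\int_0^\infty\frac{s\,e^{-s}}{s+\tau}\,ds .
\]
Note that $\mu\to1$ as $\tau\to0$.

Our analysis rests on the first two moments of $B_t$. We write $\E$ for the average over plates, counts and step 3 at fixed $x$. Let $\Lambda=\mathrm{diag}(|x_j|^2)$, and let $x^{(l)}$ be $x$ with entry $l$ set to zero.

\begin{lemma}\label{lem:mom}
We have $\E B_t=xx^\dagger-\Lambda$. For unit vectors $w,z$,
\begin{align}
\mathrm{Var}(w^\dagger B_tz)\le{}&\frac1{n_t}\Big(1+|x^\dagger z|^2+\sum_l|z_l|^2|w^\dagger x^{(l)}|^2\Big)\notag\\
&+\sigma_t^2/n_t^2+4f,\label{eq:var}
\end{align}
where $z_l$ denotes entry $l$ of $z$.
\end{lemma}

\begin{IEEEproof}
Write $X_k=a_k^\dagger x$, $W_k=a_k^\dagger w$, $Z_k=a_k^\dagger z$ and $Y_k=W_k^*Z_k-w^\dagger z$. Then $w^\dagger B_tz=\sum_ky_kY_k/n_t$. Since $\sum_kY_k=0$, the mean of the camera noise cancels.

\emph{Fluctuations due to the plate.} Given the plate, the mean of $w^\dagger B_tz$ is
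\[
\frac1m\sum_k|X_k|^2Y_k=\!\!\sum_{\substack{j\ne l\\ j+j'=l+l'}}\!\! w_j^*z_lx_{l'}x_{j'}^*\;\zeta_j^*\zeta_l\zeta_{l'}\zeta_{j'}^* .
\]
The terms with $l'=j$ have $j'=l$, and they sum to $w^\dagger(xx^\dagger-\Lambda)z$. In every other term, $\{l,l'\}$ and $\{j,j'\}$ are disjoint. The monomial in $\zeta$ then has mean zero and arises from at most four index tuples. Distinct monomials are orthonormal, so the variance of the sum is at most
\[
4\sum_{j,l}|w_j|^2|z_l|^2\sum_{l'}|x_{l'}|^2|x_{l'+l-j}|^2\le4f,
\]
by the Cauchy--Schwarz inequality.

\emph{Fluctuations due to the counts.} The joint law of $(X_k,W_k,Z_k)$ does not depend on $k$, so we take $k=0$ and drop the index. The variance given the plate, averaged over plates, is
\[
\E|XY|^2/n_t+\sigma_t^2\,\E|Y|^2/n_t^2 .
\]
Here $Y=\sum_{j\ne l}w_j^*z_l\zeta_j^*\zeta_l$, so $\E|Y|^2\le1$. Also,
\[
XY=\sum_lz_l\zeta_l\,w^\dagger x^{(l)}+\sum_jw_j^*\zeta_j^*\,Z^{(j)}X^{(j)},
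\]
where $Z^{(j)}$ and $X^{(j)}$ omit the term in $\zeta_j$. All summands on the right are mutually orthogonal. The product $Z^{(j)}X^{(j)}$ consists of those monomials of $ZX$ that do not contain $\zeta_j$. Its second moment is therefore at most
\[
\E|ZX|^2=1+|x^\dagger z|^2-\sum_l|x_l|^2|z_l|^2 .
\]
The law of total variance now gives Eq.~(\ref{eq:var}).
\end{IEEEproof}

The optical arrangement is not new. It is the coded-diffraction setup of~\cite{Candes}, and Eq.~(\ref{eq:B}) is a form of the speckle-correlation matrix of~\cite{Lee}. Related sensors have been demonstrated in~\cite{Choi,Hu,Manuylovich}. Recent theory establishes noiseless recovery from an optimal number of masks~\cite{HuangLi} and stability under noise~\cite{Cai,HuangWang}. Multiplying independent matrix estimates is the idea behind streaming power methods~\cite{Hardt,Jain}, and Eq.~(\ref{eq:N}) is a regularized step of Fisher scoring.

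Two earlier results are closest to our optimality theorem. Schulz, Brady and Wang~\cite{Schulz} showed that a reference-free system can have the same Cram\'er--Rao bound as holography. Hayashi~\cite{Hayashi} showed that measuring copies of a pure state separately is optimal to first order when $d$ is fixed and $n\to\infty$. Neither gives the error actually achieved when $d$ grows with $n$. In that regime, guarantees such as~\cite{Guta} have the right order but not the optimal constant. We obtain the optimal constant there, with finitely many pixels and an explicit estimator that needs no initial guess.

\section{Connections to CV-QKD}\label{sec:qkd}

\subsection{Coherent Efficiency}

Once the overall carrier phase has been set, the coherent efficiency is
\begin{equation}
\gamma=|x^\dagger\hat x|^2 .
\end{equation}
No intensity measurement reveals the carrier phase, and every RLO system recovers it with its coherent detector. We account for this in Section~\ref{sec:results}.

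To state our finite-photon bound, define
\begin{equation}
\delta_t=d\Big(\frac{1+\kappa}{n_t}+\frac{\sigma_t^2}{n_t^2}+4f\Big)
\end{equation}
and the $2\times2$ matrices
\begin{equation}
G_t(\lambda)=\begin{pmatrix}1+\dfrac{3\delta_t}{d\lambda^2}&\dfrac{3\delta_t}{d\lambda^2}\\[8pt]
\dfrac{\delta_t}{\lambda^2}+\dfrac{d}{n_t\lambda}&\dfrac{\delta_t}{\lambda^2}\end{pmatrix}.
\end{equation}
With $G=G_K(\lambda)\cdots G_1(\lambda)$, put
\begin{equation}
\mathcal E(\lambda)=G_{11}-1+G_{21}+(d-1)G_{22}.
\end{equation}
This is a polynomial in $1/\lambda$ with non-negative coefficients and no constant term.

\begin{theorem}\label{th:finite}
For every field $x$ with $p=\|\Pi x\|^2>\kappa$, the basic estimator satisfies
\begin{equation}\label{eq:main}
\E\gamma\ge\Gamma(p):=p\,[1-\mathcal E(p-\kappa)]-\kappa .
\end{equation}
The bound remains valid if $f$ and $\kappa$ are replaced by upper bounds.
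\end{theorem}

\begin{IEEEproof}
Let $\bar A=\E A_t=\Pi(xx^\dagger-\Lambda)\Pi$, acting on $\V$. Since $0\le\Lambda\le\kappa I$, its largest eigenvalue $\lambda$ lies in $[p-\kappa,p]$ and all the others lie in $[-\kappa,0]$. Let $u$ be the leading unit eigenvector and $Q=\Pi-uu^\dagger$. For a unit vector $z\in\V$ we have $|x^\dagger z|^2=z^\dagger\bar Az+z^\dagger\Lambda z$, and so
\begin{equation}\label{eq:sandwich}
\lambda|u^\dagger z|^2-\kappa\|Qz\|^2\le|x^\dagger z|^2\le\lambda|u^\dagger z|^2+\kappa .
\end{equation}

Lemma~\ref{lem:mom} with $w=u$ gives
\begin{equation}\label{eq:r1}
\E|u^\dagger A_tz|^2\le\lambda^2|u^\dagger z|^2+3\delta_t/d .
\end{equation}
Next, sum Eq.~(\ref{eq:var}) over an orthonormal basis $w$ of the range of $Q$. Bessel's inequality gives $\sum_w|w^\dagger x^{(l)}|^2\le1$, and the squared mean is $\|Q\bar Az\|^2\le\kappa^2\le f$. Using Eq.~(\ref{eq:sandwich}),
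\begin{equation}\label{eq:r2}
\E\|QA_tz\|^2\le\delta_t+\frac{d\lambda}{n_t}|u^\dagger z|^2 .
\end{equation}

The arms are independent. By Eqs.~(\ref{eq:r1}) and (\ref{eq:r2}), applying $A_t/\lambda$ to a vector $z$ built from earlier arms maps the pair $(\E|u^\dagger z|^2,\E\|Qz\|^2)$ to at most $G_t(\lambda)$ times that pair, entry by entry.

Let $P=A_K\cdots A_1/\lambda^K$. Start the recursion from $u$, and from each of $d-1$ orthonormal vectors perpendicular to $u$. Since $\E[u^\dagger Pu]=1$, we obtain
\begin{align}
\E|u^\dagger Pu-1|^2&\le G_{11}-1,\notag\\
\E\|QP\|_F^2&\le G_{21}+(d-1)G_{22},\label{eq:P}
\end{align}
where $\|\cdot\|_F$ is the Frobenius norm.

Put $\alpha_1=|u^\dagger Pu|$ and $\alpha_2=\|QP\|_F$. Averaged over step 3, $\|Q\hat x\|^2$ equals
\[
\frac{\|QP\|_F^2}{\|P\|_F^2}\le\frac{\alpha_2^2}{\alpha_1^2+\alpha_2^2}\le(1-\alpha_1)^2+\alpha_2^2 .
\]
The last step holds because the middle term is the squared distance from $(1,0)$ to the line spanned by $(\alpha_1,\alpha_2)$. If $\alpha_1=\alpha_2=0$, the final bound is trivial. Hence $\E\|Q\hat x\|^2\le\mathcal E(\lambda)\le\mathcal E(p-\kappa)$.

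Finally, Eq.~(\ref{eq:sandwich}) gives $\gamma\ge p-\kappa-p\|Q\hat x\|^2$, which proves Eq.~(\ref{eq:main}). Its right side decreases with $f$ and $\kappa$.
\end{IEEEproof}

We can now average over the turbulence, using fixed upper bounds for $f$ and $\kappa$. Each function $p/(p-\kappa)^i$ with $i\ge1$ is convex for $p>\kappa$, so $\Gamma$ is concave. Suppose that $\Gamma(1)\ge0$ and $\Gamma(p_0)\ge0$ for some $p_0\in(\kappa,1)$. Then
\[
\E\gamma\ge\Gamma(1)\,\frac{p-p_0}{1-p_0}
\]
for all $p$: by concavity when $p\ge p_0$, and because $\gamma\ge0$ otherwise. Lemma~\ref{lem:fit} then gives
\begin{equation}\label{eq:avg}
\langle\gamma\rangle\ge\Gamma(1)\Big(1-\frac{\Delta}{1-p_0}\Big).
\end{equation}
This average includes the choice of plates, so at least one fixed set of plates achieves it.

We next ask how well any receiver could do. Let $x$ be uniformly distributed over the unit vectors of $\V$. Its overall phase is then uniform, so the RP is equivalent to a Poisson number $N$ of photons in the mode $x$. The largest mean fidelity with which any measurement can estimate a uniformly random $d$-dimensional pure state from $N$ copies is $(N+1)/(N+d)$~\cite{Hayashi,Bruss}. This is concave in $N$. Every receiver, with or without phase-measuring equipment, therefore obeys the quantum limit
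\begin{equation}\label{eq:ql}
\sup_{x\in\V}\E[1-\gamma]\ge\frac{d-1}{n+d}.
\end{equation}

Let $\kappa_\V=\max_j\Pi_{jj}$, which bounds $|v_j|^2$ for every unit vector $v\in\V$. For a given set of bounded aperture modes, $\kappa_\V\to0$ as the plates and cameras are made finer.

\begin{theorem}\label{th:limit}
Let $\sigma_t=0$, and suppose that $d\to\infty$, $n/(d\ln d)\to\infty$ and $n\kappa_\V\to0$. With $K=\lceil\log_2d\rceil+1$ arms, and suitable $n_t$ and $\tau$ that do not depend on $x$, the refined estimator satisfies
\begin{equation}
\sup_{x\in\V}\E[1-\gamma]=(1+o(1))\,\frac{d-1}{n+d}.
\end{equation}
\end{theorem}

\begin{IEEEproof}
By Eq.~(\ref{eq:ql}), it suffices to prove the upper bound $(1+o(1))d/n$. Fix $\tau$ for now, and let $C_\tau$ denote constants that depend only on $\tau$. All estimates below are uniform in $x$. We keep $u$, $\lambda$ and $Q$ from the previous proof. Here $p=1$ and $f\le\kappa\le\kappa_\V=o(1/n)$.

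\emph{The first $L=K-1$ arms.} Give each of them $\epsilon n/L$ photons. Let $\epsilon\to0$ slowly enough that $\theta:=\delta_1/\lambda^2\to0$ and $L^2/(\epsilon d)\to0$. The hypotheses allow this, and they leave $n_K=(1-o(1))n$.

The entries in the second row of $G_t$ are at most $2\theta$. Start the recursion from $(1,b)$ with $0\le b\le d$. For $\theta\le1/18$, induction shows that after $t\le L$ steps the two entries are at most
\[
1+\frac{3\theta}{d}(4L+2b)\le2\qquad\text{and}\qquad b(2\theta)^t+8\theta .
\]
Let $P=A_L\cdots A_1/\lambda^L$. Taking $b=d-1$ and $b=0$ in Eq.~(\ref{eq:P}) gives
\begin{align}
\E\|QP\|_F^2&\le(4\theta)^L+8\theta=o(1),\notag\\
\E|u^\dagger Pu-1|^2&\le12\theta L/d=o(d/n).\label{eq:acq}
\end{align}

\emph{The last arm.} Fix a unit vector $z\in\V$ and put $c=|x^\dagger z|$. We claim that, uniformly in $z$,
\begin{equation}\label{eq:last}
\E\|\mathcal N(z)-xx^\dagger z\|^2\le\frac dn\Big[\frac{c^2}{\mu}+\frac{1-c^2}{4\tau\mu^2}+o(1)\Big].
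\end{equation}
By Lemma~\ref{lem:mom}, the component along $z$ contributes at most $3/n_K+4f+\kappa^2=o(d/n)$.

Now take a unit vector $w\in\V$ perpendicular to $z$, and define
\[
F_1=|X|^2W^*\varrho(Z),\qquad F_2=|XW\varrho(Z)|^2 .
\]
Given the plate, $w^\dagger\mathcal N(z)$ has mean $M/\mu$, where
\[
M=\frac1m\sum_kF_1(X_k,W_k,Z_k).
\]
Its variance given the plate averages to $\E F_2/(\mu^2n_K)$.

Suppose first that the $\zeta_j$ are replaced by standard complex Gaussians. Then $X=(z^\dagger x)Z+(w^\dagger x)W+X'$, where $Z$, $W$ and $X'$ are independent and circularly symmetric. Consequently,
\begin{align*}
\E F_1&=\mu\,w^\dagger xx^\dagger z,\\
\E F_2&=c^2\,\E|Z\varrho(Z)|^2+(1-c^2+|w^\dagger x|^2)\,\E|\varrho(Z)|^2\\
&\le c^2\mu+(1-c^2+|w^\dagger x|^2)/(4\tau).
\end{align*}

To return to the true plate, exchange the $\zeta_j$ one at a time (Lindeberg's method). Both laws have the same moments up to order two. The derivatives of $F_1$ and $F_2$ up to order three are bounded by $C_\tau(1+|X|+|W|)^4$, and all the intermediate sums have bounded moments. Taylor's theorem shows that each expectation changes by at most
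\[
C_\tau\sum_j(|x_j|+|w_j|+|z_j|)^3\le27C_\tau\sqrt{\kappa_\V}.
\]

It remains to bound the variance of $M$ over plates. The Poincar\'e inequality on a product of circles states that $\mathrm{Var}\,M\le\E\sum_j|\partial M/\partial\phi_j|^2$. Each derivative is a sum of six terms, one for each of $X,W,Z$ and their conjugates. The first is
\[
i\zeta_jx_j\,\frac1m\sum_ke^{-2\pi i\,k\cdot j/\sqrt m}\,\partial_XF_1(X_k,W_k,Z_k).
\]
By Parseval's identity, its squared modulus summed over $j$ has mean at most $\kappa_\V\E|\partial_XF_1|^2$. The other five are bounded in the same way, so $\mathrm{Var}\,M\le C_\tau\kappa_\V$.

Sum over $d-1$ orthonormal choices of $w$, using $\sum_w|w^\dagger x|^2=1-c^2$. The Gaussian terms give the main part of Eq.~(\ref{eq:last}). All corrections total at most $C_\tau d(\kappa_\V+\sqrt{\kappa_\V}/n)=o(d/n)$. This proves the claim.

\emph{Combining the arms.} Eq.~(\ref{eq:sandwich}) gives $|x^\dagger u|^2\ge1-\kappa$, so $\|xx^\dagger-uu^\dagger\|\le\sqrt\kappa=o(n^{-1/2})$. We may thus replace $x$ by $u$ in Eq.~(\ref{eq:last}), changing only the $o(1)$ term.

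Define $P'$ by $P'v_i=\mathcal N(Pv_i)$, and put $r=\|u^\dagger P\|$. The last arm is independent of $P$. Summing over $i$ gives
\begin{align*}
\E\big[\|P'-uu^\dagger P\|_F^2\,\big|\,P\big]\le\frac dn\Big[&\big(\mu^{-1}+o(1)\big)r^2\\
&+C_\tau\|QP\|_F^2\Big].
\end{align*}

Averaged over step 3, $\|Q\hat x\|^2$ equals $\|QP'\|_F^2/\|P'\|_F^2$. This is the squared sine of the angle between $P'$ and the space of matrices whose range is spanned by $u$. That space contains $uu^\dagger P$, which has norm $r$. The squared sine is therefore at most $\|P'-uu^\dagger P\|_F^2/r^2$.

We use this bound when $r\ge1/2$. Since $r\ge|u^\dagger Pu|$, Chebyshev's inequality and Eq.~(\ref{eq:acq}) show that $r<1/2$ has probability $o(d/n)$. Hence
\[
\E\|Q\hat x\|^2\le\big(\mu^{-1}+o(1)\big)\,d/n .
\]
Finally, $\sqrt{1-\gamma}\le\|Q\hat x\|+\sqrt\kappa$, so the same bound holds for $\E[1-\gamma]$. Letting $\tau\to0$ sufficiently slowly completes the proof.
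\end{IEEEproof}

\subsection{CV-QKD}

To allow a direct comparison, we keep the protocol and noise model of~\cite{Long}. The protocol is GG02~\cite{GG02} with homodyne detection and reverse reconciliation, in the asymptotic limit under collective attacks. Mismatch is treated as detector noise, in shot-noise units:
\begin{equation}\label{eq:xi}
\xi_{det}(\gamma)=\eta_{det}\,\frac{1-\gamma+\xi_{el}}{\gamma}.
\end{equation}
The detector and reconciliation efficiencies are $\eta_{det}=\beta=0.95$. The electronic noise is $\xi_{el}=0.01$ and the channel noise is $\xi_{ch}=0.0172$.

We take the detector to be \emph{untrusted}, so its mean noise $\xi$ is attributed to Eve. For modulation variance $V_{mod}$, the covariance matrix of Alice and Bob has entries
\begin{gather*}
V_A=V_{mod}+1,\qquad V_B=TV_{mod}+1+T\xi_{ch}+\xi,\\
c_{AB}^2=T(V_{mod}^2+2V_{mod}).
\end{gather*}
The key rate is $R(\xi)=\beta I_{AB}-\chi_{BE}$, where
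\begin{align}
I_{AB}&=\tfrac12\log_2\frac{V_B}{1+T\xi_{ch}+\xi},\\
\chi_{BE}&=g(\nu_1)+g(\nu_2)-g(\nu_3).
\end{align}
Here $g(\nu)=\frac{\nu+1}2\log_2\frac{\nu+1}2-\frac{\nu-1}2\log_2\frac{\nu-1}2$, and
\begin{align*}
\nu_{1,2}&=\tfrac12\Big[\sqrt{(V_A+V_B)^2-4c_{AB}^2}\pm(V_B-V_A)\Big],\\
\nu_3&=\sqrt{V_A(V_A-c_{AB}^2/V_B)}.
\end{align*}

Substituting $\langle\gamma\rangle$ into Eq.~(\ref{eq:xi}) would overstate the rate, because rare frames with small $\gamma$ contribute a large noise. We instead let Alice and Bob discard frames with $\gamma$ below a threshold $\gamma_0$, in the manner of post-selection for fading channels~\cite{Usenko}. We assume that they can identify these frames. Define
\begin{equation}
\bar\xi(\gamma)=\eta_{det}\Big[\xi_{el}+(1+\xi_{el})\frac{1-\gamma}{\gamma_0}\Big].
\end{equation}

\begin{lemma}\label{lem:key}
Suppose that $R(\xi_{det}(\gamma_0))\le0$ and $\langle\gamma\rangle\ge\bar\gamma$. Then the key rate per transmitted signal pulse, counting discarded frames, satisfies $R_{sec}\ge R(\bar\xi(\bar\gamma))$.
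\end{lemma}

\begin{IEEEproof}
We first show that $R$ is convex. The function $I_{AB}$ is convex in $\xi$. For $\chi_{BE}$, mix two Gaussian states with different values of $\xi$. An eavesdropper who purifies the mixture can learn which state was prepared, so her Holevo information is at least the average of the two values. Among states with a given covariance matrix, the Gaussian state maximizes this information~\cite{Navascues,Garcia}. Thus $\chi_{BE}$ is concave in $\xi$, and $R$ is convex. Since $R$ is also bounded above on $[0,\infty)$, it is non-increasing.

Let $\pi_+$ be the fraction of frames kept. Let $\gamma_+$ and $\gamma_-$ be the mean efficiencies of the kept and discarded frames. For $\gamma\ge\gamma_0$ we have $\xi_{det}(\gamma)\le\bar\xi(\gamma)$, so $R_{sec}\ge\pi_+R(\bar\xi(\gamma_+))$. Also $\bar\xi(\gamma_-)\ge\bar\xi(\gamma_0)=\xi_{det}(\gamma_0)$, so $R(\bar\xi(\gamma_-))\le0$. As $\bar\xi$ is affine and decreasing,
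\begin{align*}
R_{sec}&\ge\pi_+R(\bar\xi(\gamma_+))+(1-\pi_+)R(\bar\xi(\gamma_-))\\
&\ge R(\bar\xi(\langle\gamma\rangle))\ge R(\bar\xi(\bar\gamma)).
\end{align*}
\end{IEEEproof}

\subsection{Results}\label{sec:results}

We now evaluate the bounds for the basic estimator. All of our numbers follow from the formulas above, and no simulation is involved. We use $K=4$ arms, $m=1024^2$ and $V_{mod}=10$. Assumption (A2) gives $f\le2^{-19}$ and $\kappa\le0.00139$. We take $d$ to be the integer part of the bound in Lemma~\ref{lem:fit}, enlarging $\V$ if necessary.

An RP in~\cite{Long} contains 55,000 photons, of which at least 39,050 are detected on average. We send 36,000 to the cameras and keep $n_c=3000$ for the carrier phase.

The definition of $\gamma$ in~\cite{Long} uses the real part of the overlap, so a carrier-phase error $\varphi$ reduces it by $\gamma\sin^2\varphi$. Heterodyning the $n_c$ photons against the shaped RLO returns an amplitude of modulus $\sqrt{n_c\gamma}$, plus noise of variance $1+\xi_{el}$. The distance from this amplitude to the line through the origin and the outcome is $\sqrt{n_c\gamma}\,|\sin\varphi|$, which cannot exceed the modulus of the noise. The mean reduction is thus at most $(1+\xi_{el})/n_c<0.0004$. We subtract this from Eq.~(\ref{eq:avg}).

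We consider two operating modes.
\begin{itemize}
\item \emph{One RP per frame}, with ideal photon counting ($\sigma_t=0$) and $(n_1,\dots,n_4)=(5000,3500,3500,24000)$.
\item \emph{1000 RPs per frame}, with $n_t=9\times10^6$ and camera noise of 10 photoelectrons rms per pixel ($\sigma_t^2=100m$). At the pulse rate of~\cite{Kish}, such a frame lasts about $20\,\mu$s.
\end{itemize}

Table~\ref{tab:results} gives the outcome, with the intermediate values needed to check it. In every column $\Gamma(p_0)>0$. The thresholds also satisfy Lemma~\ref{lem:key}: $R(\xi_{det}(\gamma_0))$ is below $-0.08$ for $T=0.71$ and below $-0.12$ for $T=0.83$.

\begin{table*}[t]
\centering
\caption{Guaranteed coherent efficiencies and key rates (bits/pulse), and the simulated values of~\cite{Long}.}\label{tab:results}
\begin{tabular}{|l|c|c|c|c|}\hline
\textbf{Channel}&\textbf{One, Two}&\textbf{One, Two}&\textbf{Three}&\textbf{Sea level}\\\hline
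RPs per frame&1&1000&1000&1000\\\hline
$R_r/\ell$&6&12&16&24\\\hline
$d$&194&605&1005&2106\\\hline
$\Delta$, at most&0.0215&0.0058&0.0122&0.0198\\\hline
$\mathcal E(1-\kappa)$, at most&0.0243&0.0058&0.0097&0.0213\\\hline
$p_0$&0.38&0.20&0.25&0.40\\\hline
$\mathcal E(p_0-\kappa)$, at most&0.92&0.47&0.74&0.63\\\hline
\textbf{Lower bound $\bar\gamma$ on $\langle\gamma\rangle$}&\textbf{0.94}&\textbf{0.985}&\textbf{0.97}&\textbf{0.94}\\\hline
$\gamma_0$&0.85&0.85&0.80&0.85\\\hline
$\bar\xi(\bar\gamma)$&0.0772&0.0264&0.0455&0.0772\\\hline
$\beta I_{AB}$&1.3823&1.4108&1.4928&1.3823\\\hline
$\chi_{BE}$&1.1819&1.0135&1.0057&1.1819\\\hline
\textbf{Lower bound on $R_{sec}$, untrusted detector}&\textbf{0.20}&\textbf{0.39}&\textbf{0.48}&\textbf{0.20}\\\hline\hline
$\langle\gamma\rangle$ in~\cite{Long}&\multicolumn{2}{c|}{0.53, 0.42}&0.31&not given\\\hline
$R_{sec}$ in~\cite{Long}, trusted detector&\multicolumn{2}{c|}{0.112, 0.007}&0.004&0\\\hline
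$R_{sec}$ in~\cite{Long}, untrusted detector&\multicolumn{2}{c|}{0}&0&0\\\hline
\end{tabular}
\end{table*}

On channel one, a single RP reduces the mean mismatch from 0.47 to at most 0.06. The untrusted key rate then exceeds the trusted rate of~\cite{Long}. With 1000 RPs the guaranteed rate is 0.39 bits/pulse, compared with 0.48 for a perfect RLO at the same $V_{mod}$. The gains are larger on the other channels. Weaker turbulence, which degraded the network of~\cite{Long}, only improves our bound.

These results have several limits. Our receiver needs beam splitters, static plates and lenses that~\cite{Long} does not. We model them as lossless and exactly calibrated, with one Fourier mode per pixel and camera efficiency $\eta_{det}$. Table~\ref{tab:results} relies on (A1) and (A2), whereas the values of~\cite{Long} come from phase-screen simulations. We have not treated processing delay, differences between the RP and signal wavefronts~\cite{Long2025}, or finite-size security.

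Theorem~\ref{th:limit} is asymptotic and is not used in Table~\ref{tab:results}. It requires $m\gg nd$, and the limit it attains is the worst case over unknown amplitude and phase. Prior knowledge of the field can lower the error further.

\section{Conclusion}\label{sec:conc}

We have shown that intensity images taken behind static phase plates suffice to match an RLO to an arbitrary wavefront. With many modes and sufficiently many photons and pixels, the mismatch attains the quantum limit, so phase-measuring equipment has no worst-case advantage to leading order. Under a standard downlink model, four plates guarantee mean coherent efficiencies of 0.94 to 0.985 on the satellite-to-ground channels considered. Intensity-only phase correction can therefore support CV-QKD with an untrusted detector, including at sea level.

\end{document}
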